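\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}

\newcommand{\patt}[4]{%
  \begin{tikzpicture}[scale=0.34, baseline=(current bounding box.center)]
    \foreach \x/\y in {#3} {\fill[black!25] (\x,\y) rectangle +(1,1);}
    \draw (0.01,0.01) grid (#1+0.99,#1+0.99);
    \foreach \x/\y in {#4} {\draw[thick,->] (\x+0.2,\y+0.8) -- (\x+0.8,\y+0.2);}
    \foreach \y [count=\x] in {#2} {\fill (\x,\y) circle (6pt);}
  \end{tikzpicture}}

\begin{document}

\title[West-3-stack-sortable permutations: a short proof]{A short proof of the pattern description of West-3-stack-sortable permutations}
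\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Patterns, Permutations, Sorting}

\begin{abstract}
\'Ulfarsson showed that three passes through a stack sort a permutation if and only if it avoids ten particular decorated patterns. The original proof derives $29$ patterns by case analysis and then prunes the list. We give a short, self-contained proof that leads directly to the final ten. The five difficult patterns turn out to be a single configuration, governed by the condition that one subsequence is decreasing, and an extremal choice of one entry locates this configuration.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We regard a \emph{permutation} of length $n$ as a word in which each of $1,\dotsc,n$ appears once, and we identify its entries with their values. The increasing permutation is called $\id$.

To pass a permutation $\pi$ through a \emph{stack}, read it from left to right. When an entry arrives, pop all smaller entries from the top of the stack to the output, and then push the new entry. When the input is exhausted, pop what remains. The stack is at all times increasing from top to bottom. We write $S(\pi)$ for the output, so that for instance $S(231)=213$, and we call $\pi$ \emph{West-$k$-stack-sortable} if $S^k(\pi)=\id$.

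Knuth~\cite{Knuth} described these permutations for $k=1$ by one forbidden pattern, and West~\cite{West} did so for $k=2$ by two patterns $W_1$ and $W_2$. For $k=3$, \'Ulfarsson~\cite{U} found a description by ten patterns, which is Theorem~\ref{thm:main} below. His proof asks how $W_1$ and $W_2$ can arise in $S(\pi)$. The first gives five patterns without much trouble. The second gives $24$, of which $19$ are then discarded and four are modified. Claesson and \'Ulfarsson~\cite{CU} turned the steps involving classical patterns into an algorithm, keeping the case analysis for $W_2$. Magn\'usson and \'Ulfarsson~\cite{MU} extended that algorithm to certain mesh patterns and obtained a proof by computer. Descriptions of other kinds, for all $k$, appear in Xu~\cite{Xu} and in Albert, Bouvel and F\'eray~\cite{ABF}, and Defant~\cite{Defant} found a recurrence that counts the permutations for $k=3$.

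In this paper we prove \'Ulfarsson's theorem with no intermediate patterns and no computation. From~\cite{U} we keep the plan of pulling back $W_1$ and $W_2$, the easy argument for $W_1$, and the idea of looking at the entry that pops the $3$ of $W_2$. The new part is the treatment of $W_2$. Lemma~\ref{lem:window} expresses its shading by the monotonicity of one subsequence of $\pi$, and a suitable choice of its $4$ then produces one of the final patterns at once. This also gives slightly more than the theorem: the last five patterns describe the preimage of $W_2$ by themselves, whereas the pruning in~\cite{U} relies on the first five. All the results we use, including those of Knuth and West, are proved below.

\section{Generalized permutation patterns}

An \emph{occurrence} of a \emph{classical pattern} $p$ in $\pi$ is a subsequence of $\pi$ whose entries are in the same relative order as those of $p$. An occurrence of length $k$ cuts the graph of $\pi$ into boxes $(i,j)$ with $0\le i,j\le k$. Box $(i,j)$ holds those other entries of $\pi$ that are to the right of exactly $i$ entries of the occurrence and are larger than exactly $j$ of them.

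In a \emph{mesh pattern}, a notion due to Br\"and\'en and Claesson~\cite{BC}, some boxes are shaded, and these are required to be empty. West's two patterns are
\[
W_1=\patt{4}{2,3,4,1}{}{}\,,\qquad W_2=\patt{4}{3,2,4,1}{1/4}{}\,.
\]
Thus an occurrence of $W_2$ is an occurrence of $3241$ in which no entry larger than the $4$ stands between the $3$ and the $2$.

In a \emph{decorated pattern}~\cite{U}, the entries in a region may also be required to avoid a given pattern. The only case we need is a single box whose entries avoid $12$, that is, decrease from left to right. We draw an arrow $\searrow$ in such a box, and we allow it to be empty. A permutation \emph{contains} a pattern of any of these kinds if it has an occurrence meeting all the requirements, and \emph{avoids} it otherwise.

The words ``left'', ``right'' and ``between'' always refer to positions, and ``between'' is strict.

\section{Finding preimages of patterns}

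\subsection{The stack-sort operator}

For an entry $y$ of $\pi$, let $y^+$ be the first entry to the right of $y$ that is larger than $y$. If there is none, let $y^+$ be an extra symbol $\infty$, placed to the right of all of $\pi$. Then $y$ is popped when $y^+$ arrives. The following standard rule (compare \cite{West} and \cite[Section~3.1]{U}) is all we need to know about the stack.

\begin{lemma}\label{lem:rule}
Let $x<y$ be entries of $\pi$. Then $x$ precedes $y$ in $S(\pi)$ if and only if $x$ is to the left of $y^+$ in $\pi$.
\end{lemma}

\begin{proof}
Consider the moment when $y^+$ arrives. If $x$ is to the left of $y^+$, then $x$ is already in the output or is above $y$ on the stack. Otherwise $x$ has not been read yet.
\end{proof}

Two special cases will be used without comment. If $x<y$ and $x$ is to the left of $y$, then $x$ precedes $y$ in $S(\pi)$. If $ywx$ is an occurrence of $231$ in $\pi$, then $y$ precedes $x$ in $S(\pi)$.

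\begin{theorem}[Knuth~\cite{Knuth}]\label{thm:Knuth}
We have $S(\pi)=\id$ if and only if $\pi$ avoids $231$.
\end{theorem}

\begin{proof}
If $x<y$ and $y$ precedes $x$ in $S(\pi)$, then $yy^+x$ is an occurrence of $231$ in $\pi$. The converse is the second special case above.
\end{proof}

Call an occurrence $yxwe$ of $W_2$ \emph{tight} if no entry larger than $y$ stands between $y$ and $x$. \emph{A permutation that contains $W_2$ has a tight occurrence of it}, as is also noted in~\cite{U}. Indeed, we can replace $y$ by the largest entry in the segment from $y$ to $x$, which is smaller than $w$ because of the shading.

\begin{theorem}[West~\cite{West}]\label{thm:West}
We have $S^2(\pi)=\id$ if and only if $\pi$ avoids $W_1$ and $W_2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Knuth}, $S^2(\pi)\ne\id$ if and only if $S(\pi)$ has a subsequence $xye$ with $e<x<y$. By Lemma~\ref{lem:rule}, this means that in $\pi$ the entry $x$ is to the left of $y^+$ and $e$ is to the right of $y^+$. In that case $xyy^+e$ is an occurrence of $W_1$ or $yxy^+e$ is a tight occurrence of $W_2$. Conversely, if $xywe$ is an occurrence of $W_1$ or $yxwe$ is a tight occurrence of $W_2$, then $y^+$ lies between $x$ and $e$.
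\end{proof}

\subsection{Windows}

To pull back $W_2$ we have to know when a stretch of $S(\pi)$ is free of large entries.

\begin{definition}
Let $a<b<c$ be entries of $\pi$, with $b$ to the left of $a$. The \emph{window} of $(a,b,c)$ is the subsequence of $\pi$ consisting of the last entry $\ge c$ to the left of $b$, if there is one, followed by all entries $\ge c$ between $b$ and $a$.
\end{definition}

\begin{lemma}\label{lem:window}
Let $a<b<c$, and suppose that $b$ precedes $a$ in $S(\pi)$. Then $S(\pi)$ has no entry $\ge c$ between $b$ and $a$ if and only if the window of $(a,b,c)$ is decreasing.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rule}, an entry $y\ge c$ is between $b$ and $a$ in $S(\pi)$ if and only if $y^+$ is between $b$ and $a$ in $\pi$.

Now look at the subsequence of all entries $\ge c$ of $\pi$. One of its entries $w$ equals $y^+$ for some $y\ge c$ if and only if the entry $p$ just before $w$ in this subsequence exists and is smaller than $w$. For if $p<w$ then $w=p^+$, and if $w=y^+$ then $p\le y<w$. So the condition on $S(\pi)$ says that no entry of the subsequence between $b$ and $a$ exceeds its predecessor. This means that the window is decreasing.
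\end{proof}

For example, in $\pi=938762451$ the window of $(2,3,4)$ is $9876$, and $S(\pi)=324156789$. Exchanging $7$ and $6$ changes the window to $9867$ and the output to $362415789$, where the $6$ has landed between the $3$ and the $2$.

\section{Describing West-$3$-stack-sortable permutations}

By Theorem~\ref{thm:West}, we have to decide when $S(\pi)$ contains $W_1$ and when it contains $W_2$. The names of the patterns below are those of~\cite{U}. The answer for $W_1$ is \cite[Lemma~4.1]{U}.

\begin{proposition}\label{prop:I}
The permutation $S(\pi)$ contains $W_1$ if and only if $\pi$ contains one of
\begin{gather*}
I_1=\patt{5}{2,3,4,5,1}{}{}\,,\qquad
I_2=\patt{5}{2,4,3,5,1}{2/4,2/5}{}\,,\qquad
I_3=\patt{5}{3,2,4,5,1}{1/3,1/4,1/5}{}\,,\\[1ex]
I_4=\patt{5}{4,2,3,5,1}{1/4,1/5,2/4,2/5}{}\,,\qquad
I_5=\patt{5}{4,3,2,5,1}{1/4,1/5,2/3,2/4,2/5}{}\,.
\end{gather*}
\end{proposition}

\begin{proof}
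Let $e<a<b<c$. By Lemma~\ref{lem:rule}, $abce$ is a subsequence of $S(\pi)$ if and only if, in $\pi$,
\begin{equation}\label{eq:I}
a\text{ is left of }b^+,\qquad b\text{ is left of }c^+,\qquad e\text{ is right of }c^+.
\end{equation}
The first condition is automatic if $a$ is to the left of $b$, and otherwise it says that nothing larger than $b$ stands between $b$ and $a$. The second reads in the same way for $b$ and $c$. With $a,b,c$ in the roles of $2,3,4$, these two conditions are exactly the shading of each $I_k$.

An occurrence of $I_k$ therefore satisfies~\eqref{eq:I}, the third condition holding because its $5$ stands between its $4$ and its $1$. Conversely, assume~\eqref{eq:I}. Since $a$ and $b$ precede $c$ in $S(\pi)$, the entries $a,b,c$ occur in $\pi$ in some order, followed by $c^+$ and then $e$. The first condition excludes the order $bca$, and the other five orders give $I_1,\dotsc,I_5$.
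\end{proof}

For $W_2$ the relevant patterns are the following five, which we call the \emph{$J$-patterns}.
\begin{gather*}
J_{2,12}=\patt{5}{3,4,2,5,1}{1/3,1/4,1/5,2/4,2/5}{}\,,\\[1ex]
J_{1,10}=\patt{6}{3,6,2,4,5,1}{0/4,0/5,1/3,1/4,1/5,1/6,2/4,2/6}{2/5}\,,\qquad
J_{2,10}=\patt{6}{3,6,4,2,5,1}{0/4,0/5,1/3,1/4,1/5,1/6,2/4,2/6,3/4,3/5,3/6}{2/5}\,,\\[1ex]
J_{1,11}=\patt{7}{7,3,6,2,4,5,1}{1/4,1/5,1/6,1/7,2/3,2/4,2/5,2/6,2/7,3/4,3/6,3/7}{3/5}\,,\qquad
J_{2,11}=\patt{7}{7,3,6,4,2,5,1}{1/4,1/5,1/6,1/7,2/3,2/4,2/5,2/6,2/7,3/4,3/6,3/7,4/4,4/5,4/6,4/7}{3/5}\,.
\end{gather*}
We first put the five pictures into words. This step does not involve sorting.

\begin{lemma}\label{lem:read}
A permutation $\pi$ contains a $J$-pattern if and only if it has entries $e<a<b<c<d$ such that, with $z=b^+$,
\begin{enumerate}
\item[(J1)] $bzade$ is a subsequence of $\pi$, and either $c=z$, or $c$ is between $z$ and $d$ and $d<z$;
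\item[(J2)] the window of $(a,b,c)$ is decreasing;
\item[(J3)] no entry $y$ between $z$ and $a$ satisfies $c<y<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e,a,b,c,d$ play the roles of $1,2,3,4,5$, and let $z$ play the entry that comes next after the $3$. In all five pictures the shading between these two entries says that $z=b^+$. Let $t$ be the last entry $\ge c$ to the left of $b$, if it exists. The window then consists of $t$, $z$, and the entries $\ge c$ between $z$ and $a$.

If $c=z$, then (J1) gives the classical pattern $34251$, and $t>z$ is automatic. So (J2) says that nothing larger than $z$ stands between $z$ and $a$. This is the rest of the shading of $J_{2,12}$, and it implies (J3).

If $c\ne z$, then (J1) gives $362451$ or $364251$. In each of the four longer pictures, the boxes between the $6$ and the $2$ say that the window decreases from $z$ onwards and that (J3) holds. What remains of (J2) is that $t$ is absent or larger than $z$. If $t$ is absent we have $J_{1,10}$ or $J_{2,10}$, and if $t>z$ we have $J_{1,11}$ or $J_{2,11}$, with $t$ as the $7$. Conversely, the shading to the left of the $3$ in $J_{1,10}$ and $J_{2,10}$ rules out $c<t<z$, and in $J_{1,11}$ and $J_{2,11}$ it says that $t$ is the $7$.
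\end{proof}

\begin{proposition}\label{prop:J}
The permutation $S(\pi)$ contains $W_2$ if and only if $\pi$ contains a $J$-pattern.
\end{proposition}

\begin{proof}
Suppose that (J1)--(J3) hold. The subsequences $bza$, $bc$ and $cde$ of $\pi$ show that, in $S(\pi)$, the entry $b$ precedes $a$ and $c$, and $c$ precedes $e$. By (J2) and Lemma~\ref{lem:window}, $S(\pi)$ has no entry $\ge c$ between $b$ and $a$. In particular $c$ comes after $a$, and $bace$ is an occurrence of $W_2$.

Conversely, take a tight occurrence $bawe$ of $W_2$ in $S(\pi)$ and put $z=b^+$. By Lemma~\ref{lem:rule}, $z$ is to the left of $a$ in $\pi$. In $S(\pi)$ the entry $z$ comes after $b$, and hence after $a$ by tightness. We replace $w$ by
\[
c=\begin{cases}
z & \text{if $z$ precedes $e$ in $S(\pi)$,}\\
\text{the largest entry between $a$ and $e$ in $S(\pi)$} & \text{otherwise,}
\end{cases}
\]
so that $bace$ is again a tight occurrence of $W_2$. Lemma~\ref{lem:window} gives (J2). Put $d=c^+$. By Lemma~\ref{lem:rule}, $d$ is between $a$ and $e$ in $\pi$, so $bzade$ is a subsequence of $\pi$. If $c=z$ we are done, since (J2) then implies (J3).

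Assume that $c\ne z$, so that $e$ precedes $z$ in $S(\pi)$. Then $e$ is to the left of $z^+$, and as $d$ is between $z$ and $e$ we get $c<d<z$. The entry $c$ is to the left of $d$. It is not to the left of $z$, because the first larger entry to its right is $d$. This proves (J1). Finally, suppose that $y$ is between $z$ and $a$ in $\pi$ and that $c<y<d$. In $S(\pi)$ it comes after $b$, and hence after $a$ by tightness. It comes before $e$, because $yde$ is an occurrence of $231$ in $\pi$. This contradicts the maximality of $c$, so (J3) holds.
\end{proof}

\begin{theorem}[\'Ulfarsson~\cite{U}]\label{thm:main}
We have $S^3(\pi)=\id$ if and only if $\pi$ avoids the ten patterns
\[
I_1,\ I_2,\ I_3,\ I_4,\ I_5,\ J_{2,12},\ J_{1,10},\ J_{2,10},\ J_{1,11},\ J_{2,11}.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:West} to $S(\pi)$, and then use Propositions~\ref{prop:I} and~\ref{prop:J}.
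\end{proof}

\section{Open problems}

One may ask whether the statement of Theorem~\ref{thm:main} can be simplified along with its proof. The decorations, at least, cannot be dispensed with: \emph{no finite set of mesh patterns describes the West-$3$-stack-sortable permutations}, as the computations reported in~\cite{BiSC} suggest.

To see this, suppose that patterns of length at most $k$ suffice. Let $n=2k+8$ and $\pi=3\,n\,(n-1)\dotsm 6\,2\,4\,5\,1$. This permutation contains $J_{1,10}$, so it has an occurrence of one of the supposed patterns. That occurrence misses two entries $y$ and $y+1$ with $6\le y\le n-2$. These lie in the same box, so exchanging them gives a permutation $\pi'$ that still contains the pattern. But $S(\pi')$ is $3\,y\,2\,4\,1$ followed by the other entries in increasing order. Hence $S^2(\pi')=3\,2\,1\,4\,5\dotsm n$ and $S^3(\pi')=\id$, a contradiction.

We leave two questions.
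\begin{enumerate}
\item Can conditions (J1)--(J3) be pulled back through one more pass, to give a short description of the West-$4$-stack-sortable permutations? For this purpose (J3) may be dropped, since it was not used to produce $W_2$ in Proposition~\ref{prop:J}.
\item Is there a version of Lemma~\ref{lem:window} for a stack of bounded depth, as studied in~\cite{MU}?
\end{enumerate}

\end{document}
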